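# An elementary proof of long-time existence for the elastic flow of networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garcke, Menzel and Pluda proved that the elastic flow of a planar network exists for all time, unless a curve collapses or the tangents at a junction become parallel. We give a short, self-contained proof, including the local existence, uniqueness and smoothing that it needs. A pointwise linear condition on the parametrisation turns the flow into a gradient flow on an affine subspace of $H^2$. Galerkin's method then gives a lifespan that depends only on the energy, the shortest length and the junction angles. No linear parabolic theory is used.

## 1. Introduction

Fix $\mu>0$. A network is a finite connected system of regular curves whose endpoints either meet at junctions or are fixed. Its elastic energy is $E=\sum\int(k^2+\mu)\,ds$. In the plane, the *elastic flow* is

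$$
\begin{cases}
\gamma_t\cdot\nu=-(2k_{ss}+k^3-\mu k)&\text{on each curve},\\
k=0&\text{at both ends of each curve},\\
\sum(2k_s\nu-\mu\tau)=0&\text{at each junction}.
\end{cases}\tag{1}
$$

In the last line the curves are oriented away from the junction. Junctions are free to move.

Let $\ell$ be the length of the shortest curve. Put

$$
\rho=\min_{\text{junctions}}\ \max_{i,j}|\sin\angle(\tau^i,\tau^j)|,\qquad \sigma=\min\{\ell,\rho\},
$$

where $\tau^i,\tau^j$ range over the unit tangents at the junction. If there is no junction, put $\rho=1$.

**Theorem A** (Garcke–Menzel–Pluda [GMP, Theorem 1.3]). *Let $p\in(5,10)$, and let $\mathcal N_0$ be a geometrically admissible planar network with triple junctions. Let $(\mathcal N(t))_{t\in[0,T_{\max})}$ be a maximal solution of the elastic flow starting from $\mathcal N_0$. Then $T_{\max}=\infty$, or at least one of the following holds as $t\nearrow T_{\max}$:*

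1. *the length of some curve has lower limit zero;*
2. *at some junction, with angles $\alpha^1,\alpha^2,\alpha^3$, the lower limit of $\max_i|\sin\alpha^i(t)|$ is zero.*

Here "admissible" means of class $W_p^{4-4/p}$, satisfying the boundary conditions, and with non-degenerate junctions. A maximal solution is locally in time parametrised in $W^1_p(L_p)\cap L_p(W^4_p)$, is smooth for $t>0$, and cannot be extended as such a solution.

### Previous proofs

The proof in [GMP] obtains local existence from Solonnikov's $L_p$ theory and a contraction argument, and smoothing from his Hölder theory. It proves geometric uniqueness by solving a second parabolic system. It then bounds $\int k_{ss}^2\,ds$, using cancellations among boundary terms and Gagliardo–Nirenberg inequalities.

Dall'Acqua, Lin and Pozzi [DLP1] independently treated smooth triods in $\mathbb R^d$ by estimating all derivatives of the curvature. Their local theory is in [DLP2]. See also the survey [MPP, Theorem 4.18].

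The most recent proof we know is by Benatti and Pluda [BP], and it also covers higher-order energies and other boundary conditions. It estimates the $L^2$ norm of the velocity and organises the boundary cancellations systematically. Its local theory uses Solonnikov's theorem, a contraction argument and Angenent's parameter trick.

### What is new

We prove the following two statements for networks in $\mathbb R^d$, $d\ge2$, with junctions of any order. The terms *solution* and *flow* are defined in Section 2.

**Theorem 1.** *Fix $\mu$, $d$, the underlying graph and the fixed endpoints. For every $K>0$ there is $\delta>0$ with the following property. Let $\gamma_0$ be an $H^2$ network with $E(\gamma_0)\le K$ and $\sigma(\gamma_0)\ge1/K$. Then there is a solution $u$ on $[0,\delta]$, smooth on $(0,\delta]\times[0,1]$, such that $u(0)$ is a reparametrisation of $\gamma_0$. Every flow starting from $\gamma_0$ agrees with $u$, up to reparametrisation, as long as both are defined.*

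**Theorem 2.** *Let $\mathcal N$ be a smooth flow on $(0,T)$, $T<\infty$, that has no smooth extension beyond $T$. Then $\lim_{t\nearrow T}\sigma(\mathcal N(t))=0$.*

Theorem 2 contains Theorem A. It gives a limit for $\sigma$ rather than a lower limit, and it makes no assumption on the initial network.

The main contribution is the proof. Since $\delta$ depends only on $K$, the decrease of the energy is the only estimate needed to restart the flow. Theorem 1 itself uses only finite-dimensional ODEs, the implicit function theorem, Arzelà–Ascoli, Gronwall's lemma and the elementary inequality (2) below. There are no Lopatinskii–Shapiro conditions, compatibility conditions or fractional spaces. We never derive an evolution equation for the curvature or estimate a boundary term. We do not reprove the separate result of [GMP] on $W_p$ regularity up to $t=0$, which Theorem A does not need.

Several ingredients have precedents. The gauge of Section 3 is a variant of two constructions: the approximate normal graphs of Blatt, Hopper and Vorderobermeier [BHV], and the network graphs of Pluda and Pozzetta [PP], whose tangential part is determined by the normal part. Estimating time derivatives instead of curvature derivatives is an idea used by Lin [L] and in [BP]. Doing so for Galerkin approximations is classical for the Navier–Stokes equations [H]. For one clamped curve of fixed length, Rupp and Spener [RS] obtained existence and smoothing from $H^2$ data by maximal regularity.

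## 2. The weak formulation

We write $\|\cdot\|_j$ for the norm of $H^j(0,1)$, so that $\|\cdot\|_0$ is the $L^2$ norm. A dot denotes $\partial_t$. The standard inequalities $\|f\|_{L^\infty}^2\le C\|f\|_0\|f\|_1$ and $\|f\|_1^2\le C\|f\|_0\|f\|_2$ give

$$
\|\phi\|_{C^1}\le C\|\phi\|_2^{3/4}\|\phi\|_0^{1/4}.\tag{2}
$$

### Networks

Fix a finite connected graph; loops and multiple edges are allowed. Each vertex of degree one is an *end* and is assigned a fixed point of $\mathbb R^d$. The other vertices are *junctions*.

We list each edge twice, once with each orientation, so that all vertex conditions can be imposed at $x=0$. Let $\mathcal E$ be the set of oriented edges and let $Z=(\mathbb R^d)^{\mathcal E}$. On both $Z$ and $\mathbb R^{\mathcal E}$, let $R$ be the isometry that exchanges the two orientations of each edge.

Let $Y\subset Z$ be the subspace defined by

- $z^e=z^{e'}$ if $e$ and $e'$ start at the same junction;
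- $z^e=0$ if $e$ starts at an end.

Define $P\in Z$ by letting $P^e$ be the assigned point if $e$ starts at an end, and $0$ otherwise. Put

$$
X=\{\gamma\in H^2(0,1;Z):\ \gamma(1-x)=R\gamma(x),\ \ \gamma(0)\in P+Y\}.
$$

This is an affine space. Its direction $W$ is obtained by replacing $P$ with $0$. A *network* is a $\gamma\in X$ such that no $\gamma^e_x$ vanishes anywhere.

For $y\in\mathbb R^{\mathcal E}$ write $\gamma(y)=(\gamma^e(y^e))_e$, and let $\mathbf 1=(1,\dots,1)$. A *reparametrisation* of $\gamma$ is a network $\gamma\circ\psi$, where the $\psi^e$ are increasing $H^2$ diffeomorphisms of $[0,1]$ and $\psi(1-x)=\mathbf 1-R\psi(x)$. Each network has exactly one reparametrisation with constant speed on every edge.

### The equation

Let $\perp$ denote normal projection on each edge, and let $\kappa=\gamma_{ss}$. Define

$$
E(\gamma)=\frac12\sum_{e\in\mathcal E}\int(|\kappa^e|^2+\mu)\,ds,\qquad
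G_\gamma(\phi,\chi)=\frac12\sum_{e\in\mathcal E}\int\phi^{e\perp}\cdot\chi^{e\perp}\,ds .
$$

The factor $\frac12$ compensates for listing edges twice.

A *solution* on a compact interval $J$ is a family of networks $\gamma\in H^1(J;L^2)$, bounded in $H^2$, such that for almost every $t$

$$
G_\gamma(\dot\gamma,\phi)+E'(\gamma)\phi=0\qquad\text{for all }\phi\in W.\tag{3}
$$

By (2), a solution is continuous in time with values in $C^1$. Equation (3) at a given time is unchanged if we add a tangential field to $\dot\gamma$. It is also unchanged if we compose $\gamma$ and $\dot\gamma$ with the same $\psi$, because $E$ and $G$ are invariant and $\phi\mapsto\phi\circ\psi$ is a bijection of $W$.

A *flow* is a family of networks modulo reparametrisation that is represented, locally in time, by solutions. It is *smooth* if these solutions can be chosen in $C^\infty(J\times[0,1])$.

We check that (3) is the weak form of (1). A variation $\phi$ of one curve changes $ds$ at the rate $(\tau\cdot\phi_s)\,ds$, and $\kappa$ at the rate $(\phi_s^\perp)_s-(\tau\cdot\phi_s)\kappa$. Put

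$$
F=2\kappa_s^\perp+(|\kappa|^2-\mu)\tau .
$$

Then $F_s$ is normal, and in the plane $F_s=(2k_{ss}+k^3-\mu k)\nu$. For $\gamma\in H^4$ and $\phi\in W$, two integrations by parts give

$$
E'(\gamma)\phi=G_\gamma(F_s,\phi)+F(0)\cdot\phi(0)-2\kappa(0)\cdot\phi_s(0).\tag{4}
$$

The values $\phi(0)\in Y$ and $\phi_s(0)\in Z$ are arbitrary. So for $\gamma\in H^4$, equation (3) is equivalent to

$$
\dot\gamma^\perp=-F_s,\qquad \kappa(0)=0,\qquad F(0)\perp Y .
$$

In the plane this is exactly (1).

### Theorem 1 implies Theorems 2 and A

Along a smooth flow we may take $\phi=\dot\gamma$ in (3), so $E$ is non-increasing. Suppose that $\sigma(\mathcal N(t))$ does not tend to $0$. Then there are $K$ and $t_n\nearrow T$ with $E(\mathcal N(t_n))\le K$ and $\sigma(\mathcal N(t_n))\ge1/K$. Take $\delta$ from Theorem 1 and choose $t_n>T-\delta$. The solution starting from $\mathcal N(t_n)$ agrees with $\mathcal N$ on $[t_n,T)$ and is smooth on $(t_n,t_n+\delta]$. It therefore extends $\mathcal N$ beyond $T$. This proves Theorem 2.

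A maximal solution with $T_{\max}<\infty$ has no such extension, so $\sigma\to0$ along it. There are only finitely many curves and junctions, so one of the two alternatives in Theorem A holds. ∎

**Remark.** Theorem A also holds if smoothness is dropped from the definition of a maximal solution. Such a solution is still a flow for $t>0$, since $H^1(J;L^2)\cap L^2(J;H^4)\subset C(J;H^2)$. If $T_{\max}<\infty$ and both alternatives fail, then $\sigma$ has a positive lower bound on some $[t_0,T_{\max})$. The energy is locally bounded. Theorem 1, started slightly before any given time, shows that the flow is smooth on $(t_0,T_{\max})$. Theorem 2 then extends it.

The rest of the paper proves Theorem 1.

## 3. A linear gauge

In Sections 3 and 4 we fix a network $\gamma_*$ with $\rho(\gamma_*)>0$. Write

$$
B_r=\{\gamma\in X:\|\gamma-\gamma_*\|_{C^1}\le r\}.
$$

For $\xi\in Z$ define $D(\xi):\mathbb R^{\mathcal E}\to Z$ by $D(\xi)f=(f^e\xi^e)_e$. The tangential fields along $\gamma$ are those of the form $D(\gamma_x)f$. Put $D_*(x)=D(\gamma_{*,x}(x))$. This matrix is injective, and $D_*(1-x)=-RD_*(x)R$.

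The next lemma is the only place where the junction angles are used.

**Lemma 3.** *There is a smooth family of linear maps $\Lambda(x):Z\to\mathbb R^{\mathcal E}$, $x\in[0,1]$, such that*

$$
\Lambda(0)Y=0,\qquad \Lambda(1-x)=-R\Lambda(x)R,\qquad |\Lambda(x)D_*(x)-I|<\tfrac12,
$$

*where $|\cdot|$ is the operator norm.*

*Proof.* The range of $D_*(0)$ meets $Y$ only in $0$, because a vector parallel to all the tangents at a junction must vanish. So $D_*(0)$ has a left inverse $L_0$ that vanishes on $Y$. Then $L_1=-RL_0R$ is a left inverse of $D_*(1)$. For $0<\theta<1$ let $L_\theta$ be any left inverse of $D_*(\theta)$.

The condition $|LD_*(x)-I|<\frac12$ is convex in $L$, and $L_\theta$ satisfies it for $x$ near $\theta$. A partition of unity therefore gives a smooth $\Lambda$ that satisfies it everywhere, with $\Lambda(0)=L_0$ and $\Lambda(1)=L_1$. The family $-R\Lambda(1-x)R$ has the same properties. Take the average of the two. ∎

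Fix $r>0$ so small that

$$
|\xi-\gamma_{*,x}(x)|\le r\quad\Longrightarrow\quad|\Lambda(x)D(\xi)-I|\le\tfrac12 .\tag{5}
$$

For such $\xi$ the matrix $D(\xi)$ is injective, so every element of $B_r$ is a network. Given a smooth $\bar\gamma\in B_r$, define

$$
V=\{\phi\in W:\Lambda\phi\equiv0\},\qquad S=(\bar\gamma+V)\cap B_r .
$$

The set $S$ is convex. We show that all networks near $\gamma_*$ can be reparametrised to lie in it.

**Lemma 4.** *One can choose $\bar\gamma$, radii $0<\varepsilon'<\varepsilon<r$, and a map $\Pi:B_\varepsilon\to S$ such that:*

- (a) *$\Pi\gamma$ is a reparametrisation of $\gamma$, and $\Pi\gamma=\gamma$ if $\gamma\in S\cap B_\varepsilon$;*
- (b) *$\Pi(B_{\varepsilon'})\subset B_{\varepsilon/3}$;*
- (c) *$\Pi$ maps solutions with values in $B_\varepsilon$ to solutions.*

*Proof.* Let $\gamma,\bar\gamma\in B_\varepsilon$, with $\bar\gamma$ smooth and $\varepsilon$ small. Extend all curves to $C^1$ maps on $\mathbb R$ that are affine outside $[0,1]$. We solve

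$$
\Phi(x,y):=\Lambda(x)\big(\gamma(y)-\bar\gamma(x)\big)=0\qquad\text{for }y\in\mathbb R^{\mathcal E}.
$$

We have $\partial_y\Phi=\Lambda(x)D(\gamma_x(y))$. By (5) and the uniform continuity of $\gamma_{*,x}$, there is $r_1>0$, independent of small $\varepsilon$, such that $|\partial_y\Phi-I|\le\frac12$ on the ball $|y-x\mathbf 1|\le r_1$. Also $|\Phi(x,x\mathbf 1)|\le C\varepsilon$.

For small $\varepsilon$, the map $y\mapsto y-\Phi(x,y)$ is therefore a contraction of this ball. So $\Phi(x,\cdot)$ has a unique zero $\psi(x)$ there, and

$$
|\psi(x)-y|\le2|\Phi(x,y)|\qquad\text{whenever }|y-x\mathbf 1|\le r_1.\tag{6}
$$

In particular $|\psi(x)-x\mathbf 1|\le C\varepsilon$. Moreover $\psi(x)=x\mathbf 1$ wherever $\Lambda(\gamma-\bar\gamma)$ vanishes. This happens at $x=0$ and $x=1$ by Lemma 3, and everywhere if $\gamma\in S$. Since $\Phi(1-x,\mathbf 1-Ry)=-R\Phi(x,y)$, uniqueness gives $\psi(1-x)=\mathbf 1-R\psi(x)$.

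By the implicit function theorem $\psi$ is $C^1$. Differentiating $\Phi(x,\psi(x))=0$ gives

$$
\Lambda D(\gamma_x\circ\psi)\,(\psi_x-\mathbf 1)=\Lambda(\bar\gamma_x-\gamma_x\circ\psi)+\Lambda_x(\bar\gamma-\gamma\circ\psi).
$$

As $\varepsilon\to0$, the right side tends to $0$ uniformly in $x$, $\gamma$ and $\bar\gamma$. So for small $\varepsilon$ each $\psi^e$ is a diffeomorphism of $[0,1]$ with $\frac12\le\psi^e_x\le\frac32$. The same formula then bounds $\|\psi\|_2$, and hence $\|\gamma\circ\psi\|_2$, in terms of $\|\gamma\|_2$ and $\bar\gamma$. We also obtain $\gamma\circ\psi\in B_{\omega(\varepsilon)}$, where $\omega(\varepsilon)\to0$ as $\varepsilon\to0$ and $\omega$ does not depend on $\gamma$ or $\bar\gamma$.

Now fix a small $\varepsilon$ with $\omega(\varepsilon)\le r$. Next fix $\varepsilon'<\varepsilon$ with $\omega(\varepsilon')\le\varepsilon/3$. Finally fix a smooth $\bar\gamma\in B_{\varepsilon'}$, by approximating each curve of $\gamma_*$ while keeping its endpoints. Then $\Pi\gamma=\gamma\circ\psi$ satisfies (a) and (b).

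For (c), let $\gamma$ be a solution in $B_\varepsilon$, and let $\Delta$ denote the increment from time $t$ to time $t'$. Applying (6) at time $t'$ with $y=\psi(t,x)$ gives

$$
|\Delta\psi|\le C\,|(\Delta\gamma)\circ\psi(t)|,\qquad\text{hence}\qquad\|\Delta\psi\|_0\le C\|\Delta\gamma\|_0 .
$$

Furthermore,

$$
\Delta(\Pi\gamma)=(\Delta\gamma)\circ\psi(t)+D(\xi)\,\Delta\psi,
$$

where $\xi^e$ is the mean of $\gamma^e_x(t')$ between $\psi^e(t)$ and $\psi^e(t')$. Thus $\psi$ and $\Pi\gamma$ belong to $H^1(J;L^2)$. As $t'\to t$, the field $\xi$ tends uniformly to $\gamma_x(t)\circ\psi(t)$. So for almost every $t$, the derivative $\partial_t(\Pi\gamma)$ is $\dot\gamma\circ\psi$ plus a tangential field. Hence $\Pi\gamma$ satisfies (3). ∎

We next show that the energy is coercive on $S$. In coordinates,

$$
E(u)=\int_0^1\Big(\tfrac12u_{xx}\cdot a(u_x)u_{xx}+\tfrac\mu2\sum_e|u^e_x|\Big)dx,\qquad
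G_u(\phi,\chi)=\int_0^1\phi\cdot g(u_x)\chi\,dx,\tag{7}
$$

where $(a(u_x)z)^e=|u^e_x|^{-3}z^{e\perp}$ and $(g(u_x)z)^e=\frac12|u^e_x|z^{e\perp}$. For $u\in B_r$, the values of $u_x$ lie in a fixed compact set near which $a$ and $g$ are smooth. Hence $E$ and $G$ depend smoothly on $u\in H^2$. For $u\in B_r$ with $\|u\|_2\le M$ and all $j\ge0$, their derivatives in $u$ satisfy

$$
\begin{aligned}
|E^{(j)}(u)[\phi_1,\dots,\phi_j]|&\le C_{j,M}\prod_i\|\phi_i\|_2,\\
|G_u^{(j)}[\phi_1,\dots,\phi_j](\phi,\chi)|&\le C_j\|\phi\|_0\|\chi\|_0\prod_i\|\phi_i\|_{C^1}.
\end{aligned}\tag{8}
$$

**Lemma 5.** *For $u\in S$ and $\phi\in V$,*

$$
G_u(\phi,\phi)\ge c\|\phi\|_0^2,\qquad\|u\|_2^2\le C(1+E(u)).\tag{9}
$$

*If $u,\tilde u\in S$ have $H^2$ norm at most $M$, then, with constants depending on $M$,*

$$
E''(u)[\phi,\phi]\ge c\|\phi\|_2^2-C\|\phi\|_0^2,\tag{10}
$$

$$
(E'(\tilde u)-E'(u))(\tilde u-u)\ge c\|\tilde u-u\|_2^2-C\|\tilde u-u\|_0^2.\tag{11}
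$$

*Proof.* Write $z\in Z$ as $z^\perp+D(u_x)f$. By (5), $|f|\le2|\Lambda(z-z^\perp)|$. So at every $x$,

$$
|z|\le C\big(|z^\perp|+|\Lambda z|\big).\tag{12}
$$

Taking $z=\phi$ gives the first inequality in (9). Differentiating the constraints twice gives

$$
\Lambda u_{xx}=(\Lambda\bar\gamma)_{xx}-2\Lambda_xu_x-\Lambda_{xx}u,\qquad
\Lambda\phi_{xx}=-2\Lambda_x\phi_x-\Lambda_{xx}\phi.\tag{13}
$$

Hence (12) yields $|u_{xx}|\le C(|u_{xx}^\perp|+1)$, which proves the second inequality in (9). It also yields $|\phi_{xx}|\le C(|\phi_{xx}^\perp|+\|\phi\|_{C^1})$. By (7),

$$
\begin{aligned}
E''(u)[\phi,\phi]&\ge c\|\phi_{xx}^\perp\|_0^2-C\int_0^1\Big(|u_{xx}||\phi_x||\phi_{xx}|+(1+|u_{xx}|^2)|\phi_x|^2\Big)dx\\
&\ge c\|\phi\|_2^2-C\|\phi\|_{C^1}\|\phi\|_2 .
\end{aligned}
$$

Now (2) and Young's inequality give (10). Integrating (10) along the segment from $u$ to $\tilde u$ gives (11). ∎

## 4. The flow in the gauge

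**Proposition 6.** *For every $K$ there is $\delta>0$ such that the following holds for all $u_{\rm in}\in S\cap B_{\varepsilon/3}$ with $E(u_{\rm in})\le K$.*

- (a) *There is a solution $u:[0,\delta]\to S\cap B_{2\varepsilon/3}$ with $u(0)=u_{\rm in}$ that is smooth on $(0,\delta]\times[0,1]$.*
- (b) *If $[t_1,t_2]\subset[0,\delta]$ and $\tilde u:[t_1,t_2]\to S$ is a solution with $\tilde u(t_1)=u(t_1)$, then $\tilde u=u$ on $[t_1,t_2]$.*

We use Gronwall's lemma in the following form. Suppose that $y,f\ge0$ are smooth on $[t_0,\delta]$, that $\dot y+f\le Cy^2$, and that $\int_{t_0}^\delta y\le N$. Then

$$
(t-t_0)\,y(t)+\int_{t_0}^t(t'-t_0)f(t')\,dt'\le Ne^{CN}.\tag{14}
$$

Indeed, the left side $h$ satisfies $h(t_0)=0$ and $\dot h\le y+Cyh$.

*Proof of Proposition 6.*

**Step 1: Galerkin approximation.** Choose finite-dimensional spaces $V_1\subset V_2\subset\cdots\subset V$ whose union is dense in $V$ for the $H^2$ norm. We seek $u=u_n(t)\in u_{\rm in}+V_n$ with $u(0)=u_{\rm in}$ and

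$$
G_u(\dot u,\phi)+E'(u)\phi=0\qquad\text{for all }\phi\in V_n.\tag{15}
$$

By (9), this is a smooth ODE as long as $u$ stays in $B_\varepsilon$. Taking $\phi=\dot u$ gives $\frac d{dt}E(u)=-G_u(\dot u,\dot u)$. By (9) again,

$$
\|u(t)\|_2\le M,\qquad\int_0^t\|\dot u\|_0^2\le C,\tag{16}
$$

with constants that depend on $K$ but not on $n$ or $u_{\rm in}$. Then (2) gives

$$
\|u(t)-u(t')\|_{C^1}\le C_1|t-t'|^{1/8}.\tag{17}
$$

Choose $\delta>0$ with $C_1\delta^{1/8}\le\varepsilon/3$. Then every $u_n$ exists on $[0,\delta]$ and stays in $S\cap B_{2\varepsilon/3}$.

**Step 2: time derivatives.** We keep writing $u=u_n$, and put $u^{(j)}=\partial_t^ju$. We claim that for every $m\ge1$ and $t_0\in(0,\delta)$,

$$
\sup_{[t_0,\delta]}\|u^{(j)}\|_2\le C\quad(0\le j<m),\qquad\int_{t_0}^\delta\|u^{(m)}\|_0^2\le C,\tag{$*_m$}
$$

with $C$ independent of $n$. By (16), $(*_1)$ holds, even for $t_0=0$.

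Assume $(*_m)$ and work on $[t_0,\delta]$. Put

$$
v=u^{(m)},\qquad\alpha=1+\|v\|_0,\qquad\beta=1+\|v\|_2 .
$$

Both $v$ and $\dot v$ lie in $V_n$. Also $\|\dot u\|_2\le C\beta$, since either $\dot u=v$ or $\|\dot u\|_2$ is already bounded. Differentiating (15) $m$ times gives

$$
G_u(\dot v,\phi)+E''(u)[v,\phi]+\mathcal A(\phi)+\mathcal B(\phi)=0\qquad(\phi\in V_n),\tag{18}
$$

where

$$
\mathcal A=\sum_{j=1}^m\binom mj(\partial_t^jG_u)(u^{(m+1-j)},\cdot\,),\qquad
\mathcal B=\partial_t^m\big(E'(u)\big)-E''(u)[v,\cdot\,].
$$

For $1\le j\le m$, each term of $\partial_t^jG_u$ contains $v$ at most once, and otherwise only lower time derivatives. By (8), $\partial_t^jG_u$ thus has norm at most $C\beta$ as a bilinear form on $L^2$.

The functional $\mathcal B$ vanishes if $m=1$. If $m\ge2$, it is a sum of terms $E^{(k+1)}(u)[u^{(i_1)},\dots,u^{(i_k)},\cdot\,]$ with all $i_l<m$. So each term of $\dot{\mathcal B}$ contains $v$ at most once. Therefore

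$$
|\mathcal A(\phi)|\le C\alpha\beta\|\phi\|_0,\qquad
|\mathcal B(\phi)|\le C\|\phi\|_2,\qquad
|\dot{\mathcal B}(\phi)|\le C\beta\|\phi\|_2.\tag{19}
$$

*First test (18) with $v$.* The function $y=1+G_u(v,v)$ is comparable to $\alpha^2$. By (10) and (19),

$$
\dot y=-2E''(u)[v,v]-2\mathcal A(v)-2\mathcal B(v)+(\partial_tG_u)(v,v)\le-c\beta^2+C\alpha^2\beta .
$$

Young's inequality gives $\dot y+c\beta^2\le Cy^2$, with a smaller $c$. The integral of $y$ is bounded by $(*_m)$, so (14) yields

$$
(t-t_0)\,\alpha(t)^2\le C,\qquad\int_{t_0}^\delta(t-t_0)\,\beta^2\,dt\le C.\tag{20}
$$

*Then test (18) with $\dot v$.* Fix $t_0'\in(t_0,\delta)$. On $[t_0',\delta]$, both $\alpha$ and $\int\beta^2$ are bounded by (20). For a large constant $C_0$, the function

$$
z=C_0+\tfrac12E''(u)[v,v]+\mathcal B(v)
$$

is comparable to $\beta^2$ there, by (8), (10) and (19). Moreover,

$$
\begin{aligned}
\dot z&=-G_u(\dot v,\dot v)-\mathcal A(\dot v)+\tfrac12E'''(u)[\dot u,v,v]+\dot{\mathcal B}(v)\\
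&\le-c\|\dot v\|_0^2+C\beta\|\dot v\|_0+C\beta^3 .
\end{aligned}
$$

So $\dot z+c\|\dot v\|_0^2\le Cz^2$, again with a smaller $c$. By (14), both $\beta$ and $\int\|\dot v\|_0^2$ are bounded on $[t_0'',\delta]$ for every $t_0''\in(t_0',\delta)$. Since $t_0<t_0'<t_0''$ are arbitrary, $(*_{m+1})$ follows. This proves the claim.

We also record the case $m=1$, $t_0=0$ of (20), together with (16):

$$
\int_0^\delta\big(\|\dot u\|_0^2+t\|\dot u\|_2^2\big)\,dt\le C.\tag{21}
$$

**Step 3: passage to the limit.** By (16), (17) and Arzelà–Ascoli, a subsequence of $(u_n)$ converges in $C([0,\delta];C^1)$. From now on $u$ denotes the limit. For each $t$ we have $u_n(t)\rightharpoonup u(t)$ in $H^2$. Hence $u(t)\in S\cap B_{2\varepsilon/3}$ and $\|u(t)\|_2\le M$.

Fix $t>0$, and choose $w_n\in u_{\rm in}+V_n$ with $w_n\to u(t)$ in $H^2$. By (15), at time $t$,

$$
E'(u_n)(u_n-u)=-G_{u_n}(\dot u_n,u_n-w_n)+E'(u_n)(w_n-u).
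$$

This tends to $0$ by (8), because $\dot u_n(t)$ is bounded by Step 2. Also $E'(u)(u_n-u)\to0$ by weak convergence. So (11) gives $u_n(t)\to u(t)$ strongly in $H^2$.

On $[t_0,\delta]$, with $t_0>0$, every time derivative of $u_n$ is bounded in $H^2$ uniformly in $n$. The convergence is therefore uniform there. It extends inductively to all time derivatives, by applying to differences $u_n-u_{n'}$ the Taylor estimate

$$
\sup\|\dot f\|_2\le\tfrac2h\sup\|f\|_2+h\sup\|\ddot f\|_2\qquad(h>0\text{ small}).
$$

Thus $u\in C^\infty((0,\delta];H^2)$. It satisfies (21), so $u\in H^1(0,\delta;L^2)$. Passing to the limit in (15) gives

$$
G_u(\dot u,\phi)+E'(u)\phi=0\qquad\text{for all }\phi\in V,\ t>0.\tag{22}
$$

**Step 4: smoothness in $x$.** By Lemma 3, $\Lambda(x)$ is surjective. So the orthogonal projection $Q(x)$ onto its kernel is smooth in $x$.

Let $\zeta\in C_c^\infty((0,1);Z)$ and $\phi=Q\zeta$. The left side of (22), computed from (7), takes the same value on $\phi$ and on its reflection $R\phi(1-x)$. Their average lies in $V$. Hence (22) holds for $\phi$. By (7), this says that, in distributions,

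$$
b_{xx}=(f_1)_x+f_0,\qquad\text{where }b=Q\,a(u_x)u_{xx}.\tag{23}
$$

Here $f_0$ and $f_1$ are smooth functions of $(x,u_x,u_{xx},\dot u)$, and are polynomials of degree at most two in $u_{xx}$.

We can recover $u_{xx}$ from $b$, because the matrix $Qa(u_x)+\Lambda^T\Lambda$ is invertible. Indeed, its two summands have orthogonal ranges. So a vector $z$ in its kernel satisfies $\Lambda z=0$ and $z\cdot a(u_x)z=0$. Then $z^\perp=0$, and $z=0$ by (12). Using (13), we get

$$
u_{xx}=\big(Qa(u_x)+\Lambda^T\Lambda\big)^{-1}\Big(b+\Lambda^T\big((\Lambda\bar\gamma)_{xx}-2\Lambda_xu_x-\Lambda_{xx}u\big)\Big).\tag{24}
$$

For a Banach space $U$ of functions of $x$, write $\mathcal C(U)=C^\infty((0,\delta];U)$. By Step 3, $b,f_0,f_1\in\mathcal C(L^1)$. By (23),

$$
b(x)=c_0(t)+c_1(t)x+\int_0^x\big(f_1(x')+(x-x')f_0(x')\big)\,dx' .
$$

The coefficients $c_0,c_1$ are smooth in $t$, because the other terms lie in $\mathcal C(L^1)$. So $b\in\mathcal C(C^0[0,1])$, and (24) gives $u\in\mathcal C(C^2)$.

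Now suppose that $u\in\mathcal C(C^k)$ for some $k\ge2$. Then $f_0,f_1\in\mathcal C(C^{k-2})$, so $b\in\mathcal C(C^{k-1})$, and (24) gives $u\in\mathcal C(C^{k+1})$. By induction, $u$ is smooth on $(0,\delta]\times[0,1]$.

**Step 5: all test functions.** Let $t>0$ and $\phi\in W$. Put

$$
\chi=D(u_x)\big(\Lambda D(u_x)\big)^{-1}\Lambda\phi .
$$

By Lemma 3, $\chi(0)=0$ and $\chi(1-x)=R\chi(x)$, so $\chi\in W$. Since $\Lambda\chi=\Lambda\phi$, we have $\phi-\chi\in V$.

The field $\chi$ is tangential and vanishes at $0$, so $\chi_s(0)$ is tangential too. Hence $G_u(\dot u,\chi)=0$, and $E'(u)\chi=0$ by (4). Thus (22) implies (3). This proves (a).

**Step 6: uniqueness.** By (2) and the weighted arithmetic–geometric mean inequality,

$$
\|\dot u\|_{C^1}\le C\big(t\|\dot u\|_2^2\big)^{3/8}\big(\|\dot u\|_0^2\big)^{1/8}\big(t^{-3/4}\big)^{1/2}
\le C\big(t\|\dot u\|_2^2+\|\dot u\|_0^2+t^{-3/4}\big).
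$$

So $\|\dot u\|_{C^1}$ is integrable on $(0,\delta)$, by (21).

Let $\tilde u$ be as in (b), and put $w=\tilde u-u\in V$. Test both equations with $w$ and subtract:

$$
G_u(\dot w,w)=(G_u-G_{\tilde u})(\partial_t\tilde u,w)-(E'(\tilde u)-E'(u))w .
$$

By (8), (11), Young's inequality and (9), for almost every $t$,

$$
\begin{aligned}
\frac d{dt}G_u(w,w)&\le C\|\dot u\|_{C^1}\|w\|_0^2+C\|w\|_2\|\partial_t\tilde u\|_0\|w\|_0-c\|w\|_2^2+C\|w\|_0^2\\
&\le C\big(1+\|\dot u\|_{C^1}+\|\partial_t\tilde u\|_0^2\big)\,G_u(w,w).
\end{aligned}
$$

The coefficient is integrable. The function $G_u(w,w)$ is continuous on $[t_1,t_2]$, is locally absolutely continuous on $(t_1,t_2]$, and vanishes at $t_1$. Gronwall's lemma gives $w=0$. ∎

## 5. Proof of Theorem 1

**Existence.** We may parametrise $\gamma_0$ with constant speed. If the graph has no ends, we may also translate a chosen junction to the origin. Let $\mathcal K$ be the set of networks normalised in this way that satisfy $E\le K$ and $\sigma\ge1/K$.

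For $\gamma\in\mathcal K$, each curve has length $L\in[1/K,K/\mu]$, and

$$
|\gamma^e_x|=L,\qquad\int_0^1|\gamma^e_{xx}|^2\,dx=L^3\int|\kappa^e|^2\,ds\le L^3K .
$$

The graph is connected and one vertex has a prescribed position, so $\mathcal K$ is bounded in $H^2$. Its closure in $C^1$ is therefore compact, and consists of $H^2$ networks with $\sigma\ge1/K$.

Apply Sections 3 and 4 to each $\gamma_*$ in this closure. Finitely many of the resulting balls $B_{\varepsilon'}$ cover it. Let $\delta$ be the smallest of the corresponding times from Proposition 6.

Given $\gamma_0\in\mathcal K$, choose one of these balls that contains it. By Lemma 4, $\Pi\gamma_0\in S\cap B_{\varepsilon/3}$ and $E(\Pi\gamma_0)\le K$. Proposition 6(a), with $u_{\rm in}=\Pi\gamma_0$, gives the required solution $u$.

**Uniqueness.** Let $\mathcal N$ be a flow starting from $\gamma_0$. In the common interval of definition, consider the set of times at which $u(t)$ represents $\mathcal N(t)$. This set contains $0$. It is closed, because the constant-speed parametrisation of a solution depends continuously on $t$ in $C^0$. It remains to show that agreement at a time $t_1$, other than the final time, persists for a short time afterwards.

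Represent $\mathcal N$ by a solution $\gamma$ on some interval $[t_1,t_2]$. After a time-independent reparametrisation, $\gamma(t_1)=u(t_1)\in S\cap B_{2\varepsilon/3}$. Since $\gamma$ is continuous in $C^1$, we can decrease $t_2>t_1$ so that $\gamma$ stays in $B_\varepsilon$. By Lemma 4, $\Pi\gamma$ is a solution in $S$ with $\Pi\gamma(t_1)=u(t_1)$. Proposition 6(b) gives $\Pi\gamma=u$ on $[t_1,t_2]$.

This proves Theorem 1, and with it Theorems 2 and A. ∎

## References

These are cited for credit and comparison. No result from them is used in the proofs.

- **[BP]** L. Benatti and A. Pluda, *One thousand and one higher-order geometric flows of networks*, arXiv:2607.13894 (2026).
- **[BHV]** S. Blatt, C. Hopper and N. Vorderobermeier, *A minimising movement scheme for the $p$-elastic energy of curves*, arXiv:2101.10101.
- **[DLP1]** A. Dall'Acqua, C.-C. Lin and P. Pozzi, *Flow of elastic networks: long-time existence result*, arXiv:1812.11367.
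- **[DLP2]** A. Dall'Acqua, C.-C. Lin and P. Pozzi, *Elastic flow of networks: short-time existence result*, arXiv:1912.09626.
- **[GMP]** H. Garcke, J. Menzel and A. Pluda, *Long time existence of solutions to an elastic flow of networks*, Comm. Partial Differential Equations 45 (2020), 1253–1305. Numbering follows arXiv:1901.03246.
- **[H]** J. G. Heywood, *The Navier–Stokes equations: on the existence, regularity and decay of solutions*, Indiana Univ. Math. J. 29 (1980), 639–681.
- **[L]** C.-C. Lin, *$L^2$-flow of elastic curves with clamped boundary conditions*, J. Differential Equations 252 (2012), 6414–6428.
- **[MPP]** C. Mantegazza, A. Pluda and M. Pozzetta, *A survey of the elastic flow of curves and networks*, arXiv:2009.12870.
- **[PP]** A. Pluda and M. Pozzetta, *Łojasiewicz–Simon inequalities for minimal networks: stability and convergence*, arXiv:2204.08921.
- **[RS]** F. Rupp and A. Spener, *Existence and convergence of the length-preserving elastic flow of clamped curves*, arXiv:2009.06991.
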